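\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}

\title{\bf Uniqueness of sublinear bound states by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of C.~Zhang and X.~Zhang that the equation
\[
-\Delta u-u+|u|^{q-2}u=0\quad\text{in }\mathbb R^n,\qquad 1<q<2,\quad n\ge2,
\]
has exactly one radial bound state with $k$ nodes for each $k\ge1$, up to sign and translation. We also recover their full classification of radial solutions by the initial value. When the polar angle of $(u,-ru')$ is taken as the independent variable, $r^{-2}$ and $r^2P$, where $P$ is the Pohozaev function, solve a Hamiltonian system. Its Hamiltonian is convex in the first variable and concave in the second. This yields one monotone quantity that compares any two solutions across all their nodes at once. The linearized equation is not used.
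\end{abstract}

\section{Introduction and main results}

Let $n\ge2$ and $1<q<2$. This paper concerns radial solutions of
\begin{equation}\label{eq:pde}
-\Delta u-u+|u|^{q-2}u=0\quad\text{in }\mathbb R^n .
\end{equation}
We call a nontrivial radial solution that tends to zero at infinity a \emph{ground state} if it keeps one sign, and a \emph{bound state} otherwise. Such solutions have compact support, because the nonlinearity is not Lipschitz at zero. The ground state describes the blow-up profile of the porous medium equation with a source; see \cite{CEF,Gui}, where the symmetry of nonnegative solutions is also proved.

Uniqueness of the ground state is covered by \cite{PS,ST}, and bound states with any number of nodes were constructed in \cite{BDO}. The question whether the number of nodes determines a bound state goes back to Berestycki and Lions \cite{BL}. Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY} gave a criterion in low dimensions, which applies to \eqref{eq:pde} when $n=2$. Tang \cite{Tang} settled the question for $\Delta u-u+|u|^{p-1}u=0$ with $n\ge3$. He locates the zeros of the derivative of $u$ with respect to its initial value, by an induction over the intervals on which $u$ is monotone. Zhang and Zhang \cite{ZZ} adapted this method to \eqref{eq:pde} in all dimensions and obtained the two theorems below. Related results for other nonlinearities appear in \cite{ChengWang,LSZ}. The theory of \cite{ZZ} is an input to the study of the Dirichlet problem in \cite{ChenWang}.

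Write
\[
f(s)=s-|s|^{q-2}s,\qquad F(s)=\frac{s^2}{2}-\frac{|s|^q}{q},
\]
\[
h(s)=2nF(s)-(n-2)sf(s)=2s^2-\Bigl(\frac{2n}{q}-n+2\Bigr)|s|^q .
\]
Let $\alpha_*$ and $\alpha^*$ be the positive zeros of $F$ and $h$, so that $1<\alpha_*\le\alpha^*$. We study the initial value problem
\begin{equation}\label{eq:ivp}
u''+\frac{n-1}{r}u'+f(u)=0,\qquad u(0)=\alpha>0,\quad u'(0)=0 .
\end{equation}
Let $z_\alpha\in(0,\infty]$ be the first double zero of the solution, with $z_\alpha=\infty$ if there is none. The solution is unique up to $z_\alpha$ (Lemma~\ref{lem:ivp}), and $u_\alpha$ denotes its extension by zero beyond $z_\alpha$. We say that $u$ \emph{oscillates about $1$} if, on some half-line, $0<u<\alpha_*$, the function $u-1$ changes sign infinitely often, the successive local maxima of $u$ decrease, and its successive local minima increase. Oscillation about $-1$ means the same for $-u$.

\begin{theorem}\label{thm:main}
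Let $n\ge2$ and $1<q<2$. There are numbers $\alpha^*<\alpha_0<\alpha_1<\cdots$, tending to infinity, with the following properties.
\begin{enumerate}
\item The function $u_{\alpha_0}$ is the only ground state of \eqref{eq:ivp}, and $z_{\alpha_0}<\infty$.
\item For $k\ge1$, the function $u=u_{\alpha_k}$ is the only bound state of \eqref{eq:ivp} with exactly $k$ simple zeros. Its support radius $z=z_{\alpha_k}$ is finite. It has exactly one critical point between consecutive simple zeros, and exactly one between the last simple zero and $z$. At all its critical points in $[0,z)$ one has $|u|>\alpha_*$. Moreover,
\begin{equation}\label{eq:edge}
\lim_{r\uparrow z}|u(r)|\,(z-r)^{-\frac{2}{2-q}}=\Bigl(\frac{(2-q)^2}{2q}\Bigr)^{\frac1{2-q}} .
\end{equation}
\item We have $u_1\equiv1$. For every other $\alpha\in(0,\alpha_0)$, the solution $u_\alpha$ is positive on $[0,\infty)$ and oscillates about $1$.
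\item For $k\ge0$ and $\alpha_k<\alpha<\alpha_{k+1}$, the solution $u_\alpha$ has exactly $k+1$ zeros, all simple, and then oscillates about $1$ or $-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pde}
For every $k\ge1$, equation \eqref{eq:pde} has exactly one radial bound state with $k$ nodes, up to translation and change of sign.
\end{theorem}

Our contribution is a new proof. Let $P$ be the Pohozaev function \eqref{eq:P}, and let $\theta$ be the polar angle of $(u,-ru')$. While $P>0$, the angle increases, and we may regard
\[
\tau=r^{-2}\qquad\text{and}\qquad X=r^2P
\]
as functions of $\theta$. They solve a Hamiltonian system whose Hamiltonian is convex in $\tau$ and concave in $X$. Hence, for two initial values $\alpha<\beta$, the product
\[
W=(\tau_\beta-\tau_\alpha)(X_\beta-X_\alpha)
\]
is nondecreasing in $\theta$. It starts from zero and at once becomes positive. It follows that $u_\beta$ reaches each angle at a smaller radius than $u_\alpha$, and crosses zero transversally at the angle where $u_\alpha$ has its double zero.

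This argument replaces the analysis of the singular linearized equation, the phase transition lemma and the local study of the jumps of the zero number in \cite{ZZ}. It is the same in all dimensions. The existence of the bound states and the compactness of their supports are proved along the way, so we rely only on textbook facts about ordinary differential equations. We do not treat the superlinear planar equation, which is the subject of a separate result in \cite[Section~6]{ZZ}.

Several ingredients are known. Comparing two solutions by means of energy or Pohozaev functions, with $u$ as the independent variable, is the method of \cite{PeS,PS,ST,CGY}. The positivity of $P$ and the resulting monotonicity of $-ru'/u$ are in \cite[Proposition~2.5]{Tang}. Exchanging the roles of time and angle is a classical device of Hamiltonian mechanics; see \cite{Levi}. The monotonicity of a product such as $W$ for convex--concave Hamiltonians is due to Rockafellar \cite{Roc1,Roc2}. The preliminary energy arguments are variants of those in \cite{BDO,DGM,Tang,ZZ}. What appears to be new is the choice of the variables $(\theta,\tau,X)$ and the convexity that it reveals.

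Section~\ref{sec:basic} contains the elementary facts about \eqref{eq:ivp}. The comparison argument is in Section~\ref{sec:angle}, and the theorems are deduced in Section~\ref{sec:proof}.

\section{Basic properties of radial solutions}\label{sec:basic}

For a solution $u$, define
\begin{equation}\label{eq:P}
E=\tfrac12u'^2+F(u),\qquad P=2r^nE+(n-2)r^{n-1}uu' .
\end{equation}
The equation gives
\begin{equation}\label{eq:EP}
E'=-\frac{n-1}{r}u'^2,\qquad P'=r^{n-1}h(u).
\end{equation}
If $E(R)<0$ for some $R$, then $F(u)\le E(R)<0$ on $[R,\infty)$. Thus
\begin{equation}\label{eq:trap}
E(R)<0\quad\Longrightarrow\quad |u|\text{ stays in a compact subset of }(0,\alpha_*)\text{ on }[R,\infty).
\end{equation}
In particular, a solution that tends to zero has $E\ge0$ everywhere. If it has $u=u'=0$ at some $r_0\ge0$, then $E\equiv0$, and hence $u\equiv0$, on $[r_0,\infty)$.

\subsection{The initial value problem}

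\begin{lemma}\label{lem:ivp}
Problem \eqref{eq:ivp} has a solution on $[0,\infty)$. It is bounded together with its derivative, and it is unique up to $z_\alpha$. For $R<z_\alpha$, we have $u_\beta\to u_\alpha$ in $C^1([0,R])$ as $\beta\to\alpha$.
\end{lemma}

\begin{proof}
The problem is equivalent to
\begin{equation}\label{eq:int}
u(0)=\alpha,\qquad u'(r)=-\int_0^r(t/r)^{n-1}f(u(t))\,dt .
\end{equation}
Since $f$ is smooth near $\alpha$, the contraction principle gives a unique solution near $r=0$. The inequality $E\le F(\alpha)$ bounds $u$ and $u'$, so Peano's theorem extends the solution to $[0,\infty)$. Local uniqueness is standard where $u\ne0$. Near a simple zero, $r$ and $p=u'$ are functions of $s=u$, and
\[
\frac{dr}{ds}=\frac1p,\qquad \frac{dp}{ds}=-\frac{n-1}{r}-\frac{f(s)}{p}.
\]
The right-hand sides are continuous, and locally Lipschitz in $(r,p)$, so uniqueness holds there too.

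The extension by zero is again a $C^2$ solution. For $\beta$ near $\alpha$, the functions $u_\beta$ are bounded in $C^2([0,R])$, by the energy bound and \eqref{eq:int}. Every $C^1$ limit point as $\beta\to\alpha$ solves \eqref{eq:int}, and therefore equals $u_\alpha$.
\end{proof}

By the remark following \eqref{eq:trap}, every ground state or bound state has the form $\pm u_\alpha$ with $\alpha>0$. Clearly $u_1\equiv1$. For $\alpha\ne1$, the energy is \emph{strictly} decreasing on $[0,z_\alpha)$. Otherwise $u_\alpha$ would equal $1$ or $-1$ on an interval, and hence everywhere.

\begin{lemma}\label{lem:shape}
Suppose that $u=u_\alpha$ vanishes at a point $\zeta\in(0,z_\alpha]$.
\begin{enumerate}
\item We have $E>0$ on $[0,\zeta)$, and $|u|>\alpha_*$ at every critical point in $[0,\zeta)$. The zeros in $(0,\zeta]$ are finite in number. There is exactly one critical point between consecutive ones, and $u'<0$ between the origin and the first one.
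\item We have $\alpha>\alpha^*$, and $P>0$ on $(0,\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $E(\zeta)\ge0$, we have $E>0$ on $[0,\zeta)$. At a critical point $F(u)=E>0$, so $|u|>\alpha_*$ and $uu''<0$. Thus every critical point is a strict local maximum of $|u|$, and an interval without zeros contains at most one of them. Rolle's theorem provides one between any two zeros. As $u'$ is bounded, the distances between zeros are bounded below.

(ii) By \eqref{eq:P}, $P>0$ at the points of $(0,\zeta)$ where $uu'\ge0$. The other points form intervals $(c,c')$, where $c\ge0$ is a critical point and $c'$ is the next zero. On such an interval $|u|$ decreases strictly to zero. By \eqref{eq:EP}, $P$ increases strictly as long as $|u|>\alpha^*$, and decreases strictly afterwards. Since $P(c)\ge0$ and $P(c')\ge0$, we get $P>0$ on $(c,c')$. For $c=0$ we have $P(c)=0$, so $P$ must increase at first. This forces $\alpha>\alpha^*$.
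\end{proof}

\subsection{The two types of solutions}

We use two simple facts.

\medskip
\noindent\textbf{(S)} \emph{For each $\varepsilon>0$ there is $\ell>0$ with this property: if $y''+\frac{n-1}{r}y'+Vy=0$ on an interval of length $\ell$ in $(0,\infty)$, with $V\ge\varepsilon$ continuous, then $y$ has a zero in that interval.}

\medskip
Indeed, $w=r^{(n-1)/2}y$ solves $w''+\bigl(V-\frac{(n-1)(n-3)}{4r^2}\bigr)w=0$. The coefficient is at least $\varepsilon/2$ for $r\ge r_0(n,\varepsilon)$. By Sturm's comparison theorem, any $\ell>r_0+\pi\sqrt{2/\varepsilon}$ will do.

For the second fact, put
\[
T=\int_{-\alpha_*}^{\alpha_*}\frac{ds}{\sqrt{-2F(s)}},\qquad A=(n-1)\int_0^{\alpha_*}\sqrt{-2F(s)}\,ds .
\]
Here $T<\infty$, because $q<2$ and $f(\alpha_*)\ne0$.

\medskip
\noindent\textbf{(T)} \emph{If $E>0$ and $|u|<\alpha_*$ on $(a,b)$, then $u$ is strictly monotone there and $b-a\le T$. If in addition $|u|$ takes every value in $(0,\alpha_*)$ on $(a,b)$, then $E(a)-E(b)\ge A/b$.}

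\medskip
Both statements follow from $|u'|>\sqrt{-2F(u)}$ and \eqref{eq:EP}, by the substitution $s=u(r)$.

Let $\N(\alpha)$ be the number of simple zeros of $u_\alpha$.

\begin{proposition}\label{prop:types}
Let $\alpha\ne1$ and $u=u_\alpha$. Then $\N(\alpha)<\infty$, and exactly one of the following holds.
\begin{enumerate}
\item[\rm(O)] $E(R)<0$ for some $R$. In this case $z_\alpha=\infty$, and $u$ oscillates about $1$ or $-1$.
\item[\rm(C)] $z=z_\alpha<\infty$. In this case \eqref{eq:edge} holds, and $u'/u\to-\infty$ as $r\uparrow z$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $z_\alpha<\infty$, then $E\ge0$ everywhere, so the two cases exclude each other. In either case, $\N(\alpha)<\infty$ by Lemma~\ref{lem:shape} and \eqref{eq:trap}.

Suppose that $E(R)<0$ and, say, $u(R)>0$. By \eqref{eq:trap} and $f'(1)>0$, the function $V=f(u)/(u-1)$ is continuous and has a positive lower bound on $[R,\infty)$. By (S), $y=u-1$ has arbitrarily large zeros. They are simple, since $u\not\equiv1$. The critical points after $R$ are maxima where $u>1$ and minima where $u<1$. At these points $F(u)=E$ is strictly decreasing, so the maxima decrease and the minima increase.

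Suppose next that neither case holds. Then $E>0$ on $[0,\infty)$, and $u'\ne0$ wherever $|u|=\alpha_*$. These points divide $(0,\infty)$ into intervals on which, alternately, $|u|>\alpha_*$ and $|u|<\alpha_*$. On intervals of the first kind $f(u)/u\ge1-q/2$, so by (S) their lengths are at most some $\ell$. By (T), intervals of the second kind have length at most $T$, and on each of them $u$ runs from $\pm\alpha_*$ to $\mp\alpha_*$. The $j$-th of these ends no later than $j(\ell+T)$, so $E$ drops by at least $A/(j(\ell+T))$ on it. The harmonic series diverges, which contradicts $E>0$.

Finally, let $z<\infty$. By Lemma~\ref{lem:shape}, after a change of sign we may assume that $0<u<1$ and $u'<0$ just to the left of $z$. There $u''>0$ by the equation, so $|u'|$ decreases, and
\[
0<E(r)=(n-1)\int_r^z\frac{u'(t)^2}{t}\,dt\le(n-1)\,u'(r)^2\log\frac zr=o\bigl(u'(r)^2\bigr).
\]
Hence $u'^2\sim-2F(u)\sim\frac2qu^q$ as $r\uparrow z$. This gives $u'/u\to-\infty$ and $(u^{1-q/2})'\to-(2-q)/\sqrt{2q}$. Integrating the last relation from $r$ to $z$ gives \eqref{eq:edge}.
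\end{proof}

\begin{lemma}\label{lem:count}
Let $\alpha\ne1$. For all $\beta$ sufficiently close to $\alpha$,
\[
\N(\beta)=\N(\alpha)\ \text{ in case {\rm(O)}},\qquad
\N(\alpha)\le\N(\beta)\le\N(\alpha)+1\ \text{ in case {\rm(C)}}.
\]
Moreover, $\N(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
Fix $R<z_\alpha$ beyond all the simple zeros of $u_\alpha$. By Lemma~\ref{lem:ivp}, for $\beta$ near $\alpha$ the solution $u_\beta$ has exactly $\N(\alpha)$ zeros in $[0,R]$, all simple.

In case (O), choose $R$ with $E(R)<0$. The same inequality then holds for $u_\beta$, which has no further zero by \eqref{eq:trap}.

In case (C), choose $R$ so close to $z_\alpha$ that
\[
|u|<\alpha_*,\qquad uu'<0,\qquad E<\frac{A}{z_\alpha+T}\qquad\text{at }r=R .
\]
These inequalities also hold for $u_\beta$ when $\beta$ is near $\alpha$. Suppose that $u_\beta$ has two simple zeros after $R$. By Lemma~\ref{lem:shape}, there is a first point $b>R$ with $|u_\beta(b)|=\alpha_*$, and the energy of $u_\beta$ is positive on $[R,b]$. By (T), $u_\beta$ is monotone on $(R,b)$ and $b\le R+T$. Since it starts by moving towards zero, it passes through zero before $b$. By (T) again, its energy at $R$ exceeds $A/(R+T)$, a contradiction.

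For $\alpha>1$, the inequality $F(u_\alpha)\le F(\alpha)$ shows that $y=u_\alpha/\alpha$ satisfies $|y|\le1$. Also
\[
y''+\frac{n-1}{r}y'+y=\alpha^{q-2}|y|^{q-2}y,\qquad y(0)=1,\quad y'(0)=0 .
\]
The right-hand side tends to zero uniformly as $\alpha\to\infty$. By the compactness argument of Lemma~\ref{lem:ivp}, $y$ converges in $C^1_{\rm loc}([0,\infty))$ to the solution of the homogeneous linear problem. By (S), that solution has infinitely many zeros, and they are simple. Hence $\N(\alpha)\to\infty$.
\end{proof}

\section{Analysis in the angular variable}\label{sec:angle}

\subsection{A Hamiltonian system}

Let $\alpha>\alpha^*$ and $u=u_\alpha$. By \eqref{eq:EP}, $P>0$ for small $r>0$. Let $(0,R_\alpha)$ be the maximal interval on which $P>0$. Then $R_\alpha\le z_\alpha$, and $P(R_\alpha)=0$ if $R_\alpha$ is finite. On $[0,R_\alpha)$, define $C^1$ functions $\rho>0$ and $\theta$ by
\[
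u=\rho\cos\theta,\qquad -ru'=\rho\sin\theta,\qquad\theta(0)=0 .
\]
For $0<r<R_\alpha$, put
\[
\tau=r^{-2},\qquad X=r^2P,\qquad J=r^{n-2}\rho^2 .
\]
The equation gives $\rho^2\theta'=ru'^2+(n-2)uu'+ruf(u)$. Multiplying by $r^{n-1}$, we obtain
\begin{equation}\label{eq:theta}
J\,r\theta'=P+\frac{2-q}{q}\,r^n|u|^q>0 .
\end{equation}
Thus $\theta$ is an increasing $C^1$ diffeomorphism of $(0,R_\alpha)$ onto an interval $(0,\Theta_\alpha)$. The zeros of $u$ in $(0,R_\alpha)$ are the points where $\theta$ equals one of the angles
\[
\theta_j=\bigl(j-\tfrac12\bigr)\pi,\qquad j=1,2,\dots
\]

We now express $P$ in terms of $\theta$, $\tau$ and $J$. Set
\[
\nu=1-\frac q2\in(0,1),\qquad \mu=\frac{(n-2)\nu}{2}\ge0,
\]
\[
\Lambda(\theta)=\sin^2\theta-(n-2)\sin\theta\cos\theta .
\]
Since $\rho^2=J\tau^{(n-2)/2}$, we have
\[
r^nu'^2+(n-2)r^{n-1}uu'=\Lambda(\theta)J,\qquad
r^nu^2=\tau^{-1}J\cos^2\theta,
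\]
\[
r^n|u|^q=\tau^{-1-\mu}J^{1-\nu}|\cos\theta|^q .
\]
Therefore $\tau X=P=K(\theta,\tau,J)$, where
\begin{equation}\label{eq:K}
K(\theta,\tau,J)=\Lambda(\theta)J+\tau^{-1}J\cos^2\theta-\frac2q\,\tau^{-1-\mu}J^{1-\nu}|\cos\theta|^q .
\end{equation}
After multiplication by $\tau/J$, the relation $K=\tau X$ takes the form
\begin{equation}\label{eq:key}
X\,\frac{\tau^2}{J}+\frac2q\,|\cos\theta|^q\,\tau^{-\mu}J^{-\nu}=\Lambda(\theta)\,\tau+\cos^2\theta .
\end{equation}

For fixed $\theta$, regard \eqref{eq:key} as an equation for $J>0$, with $(\tau,X)$ in the open convex set
\[
D_\theta=\bigl\{(\tau,X):\ \tau>0,\ X>0,\ \Lambda(\theta)\tau+\cos^2\theta>0\bigr\}.
\]
As a function of $J$, the left-hand side has negative derivative and decreases from $\infty$ to $0$. So there is a unique solution
\[
J=H(\theta,\tau,X),
\]
and it is smooth in $(\tau,X)\in D_\theta$ by the implicit function theorem. We shall never differentiate $H$ with respect to $\theta$. At $J=H$, formula \eqref{eq:K} gives $JK_J\ge K=\tau X>0$. Differentiating $K(\theta,\tau,H)=\tau X$, we find
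\begin{equation}\label{eq:dH}
H_X=\frac{\tau}{K_J},\qquad H_\tau=\frac{X-K_\tau}{K_J}.
\end{equation}

\begin{lemma}\label{lem:ham}
Regard $\tau$ and $X$ as functions of $\theta\in(0,\Theta_\alpha)$. Then $(\tau,X)\in D_\theta$, and
\begin{equation}\label{eq:ham}
\frac{d\tau}{d\theta}=-2H_X(\theta,\tau,X),\qquad \frac{dX}{d\theta}=2H_\tau(\theta,\tau,X).
\end{equation}
\end{lemma}

\begin{proof}
Along the solution, \eqref{eq:key} holds and $X>0$. Hence $(\tau,X)\in D_\theta$ and $J=H(\theta,\tau,X)$. From \eqref{eq:K}, \eqref{eq:theta} and \eqref{eq:EP}, together with $\frac4q(1+\mu)=\frac{2n}{q}-n+2$, we get
\begin{align*}
JK_J&=P+\frac{2\nu}{q}\,r^n|u|^q=J\,r\theta',\\
-2\tau K_\tau&=2r^nu^2-\frac4q(1+\mu)\,r^n|u|^q=r^nh(u)=rP' .
\end{align*}
Consequently
\[
r\theta'=K_J,\qquad r\tau'=-2\tau,\qquad rX'=2X+r^3P'=2(X-K_\tau).
\]
Now \eqref{eq:ham} follows from \eqref{eq:dH}.
\end{proof}

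\subsection{Convexity of the Hamiltonian}

The next lemma is the key step. It holds because the left-hand side of \eqref{eq:key} is jointly convex in $(\tau,J)$, while the right-hand side is affine.

\begin{lemma}\label{lem:convex}
On $D_\theta$ we have $H_{XX}\le0\le H_{\tau\tau}$. If $\cos\theta\ne0$, then $H_{\tau\tau}>0$.
\end{lemma}

\begin{proof}
Since $0<\nu<1$, formula \eqref{eq:K} shows that $K_{JJ}\ge0$. Differentiating $K(\theta,\tau,H)=\tau X$ twice in $X$ gives
\[
K_JH_{XX}=-K_{JJ}H_X^2\le0 .
\]

Next, fix $\theta$ and $X$, and let $\Phi(\tau,J)$ be the left-hand side of \eqref{eq:key}. Substitute $J=H$ in \eqref{eq:key} and differentiate twice in $\tau$. With $\xi=1/\tau$ and $\eta=H_\tau/H$, the result is
\begin{align*}
-\Phi_JH_{\tau\tau}
&=\Phi_{\tau\tau}+2\Phi_{\tau J}H_\tau+\Phi_{JJ}H_\tau^2\\
&=\frac{2X\tau^2}{H}(\xi-\eta)^2
+\frac2q|\cos\theta|^q\tau^{-\mu}H^{-\nu}\bigl[(\mu\xi+\nu\eta)^2+\mu\xi^2+\nu\eta^2\bigr].
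\end{align*}
Both terms are nonnegative and $\Phi_J<0$, so $H_{\tau\tau}\ge0$. The first term vanishes only if $\eta=\xi\ne0$. In that case the second term is positive whenever $\cos\theta\ne0$.
\end{proof}

\subsection{Comparison of two solutions}

\begin{proposition}\label{prop:compare}
Let $0<\alpha<\beta$ and $j\ge1$. If $u_\alpha$ has at least $j$ zeros in $(0,z_\alpha]$, where a finite $z_\alpha$ counts as a zero, then $\N(\beta)\ge j$.
\end{proposition}

\begin{proof}
Let $\zeta$ be the $j$-th zero of $u_\alpha$. By Lemma~\ref{lem:shape}, $\beta>\alpha>\alpha^*$ and $R_\alpha\ge\zeta$. We use subscripts to distinguish the quantities attached to $u_\alpha$ and $u_\beta$.

As $r\uparrow\zeta$, we have $\tan\theta=-ru_\alpha'/u_\alpha\to+\infty$. This is clear if $\zeta$ is a simple zero, and follows from Proposition~\ref{prop:types} if $\zeta=z_\alpha$. Since $u_\alpha$ has $j-1$ zeros in $(0,\zeta)$, its angle increases to $\theta_j$. Thus $\Theta_\alpha\ge\theta_j$, and
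\begin{equation}\label{eq:lower}
\tau_\alpha(\theta)>\zeta^{-2}\qquad\text{for }0<\theta<\theta_j .
\end{equation}
It suffices to prove that $\Theta_\beta>\theta_j$. Indeed, $u_\beta$ then vanishes at the angles $\theta_1,\dots,\theta_j$, and these zeros are simple because they precede $R_\beta\le z_\beta$.

Suppose instead that $\Theta_\beta\le\theta_j$. On $(0,\Theta_\beta)$, set
\[
\sigma=\tau_\beta-\tau_\alpha,\qquad Y=X_\beta-X_\alpha,\qquad W=\sigma Y .
\]

\smallskip
\noindent\textbf{Step 1. $W$ is nondecreasing.}
The segment joining $(\tau_\alpha,X_\alpha)$ to $(\tau_\beta,X_\beta)$ lies in $D_\theta$. Evaluating the derivatives of $H$ at the point $(\theta,\tau_\alpha+t\sigma,X_\alpha+tY)$, we obtain from \eqref{eq:ham}
\[
\frac{d\sigma}{d\theta}=-2\int_0^1\bigl(H_{\tau X}\,\sigma+H_{XX}\,Y\bigr)\,dt,\qquad
\frac{dY}{d\theta}=2\int_0^1\bigl(H_{\tau\tau}\,\sigma+H_{\tau X}\,Y\bigr)\,dt .
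\]
The mixed derivatives cancel in the derivative of the product, and Lemma~\ref{lem:convex} gives
\begin{equation}\label{eq:W}
\frac{dW}{d\theta}=2\int_0^1\bigl(H_{\tau\tau}\,\sigma^2-H_{XX}\,Y^2\bigr)\,dt\ge0 .
\end{equation}
The inequality is strict where $\sigma\ne0$ and $\cos\theta\ne0$.

\smallskip
\noindent\textbf{Step 2. $\sigma$ and $Y$ are positive.}
By \eqref{eq:int}, $u_\alpha'(r)/r\to-f(\alpha)/n$ as $r\to0$. Since $\tan\theta=-ru'/u$ and $P=O(r^n)$, it follows that
\[
\theta\,\tau_\alpha(\theta)\to\frac{1-\alpha^{q-2}}{n}>0,\qquad X_\alpha(\theta)=O(\theta^{1+n/2})\qquad\text{as }\theta\downarrow0 ,
\]
and likewise for $\beta$. Hence $W=O(\theta^{n/2})\to0$. As $1-\alpha^{q-2}<1-\beta^{q-2}$, we also have $\sigma>0$ for small $\theta$, so \eqref{eq:W} is strict there. Therefore $W>0$ on all of $(0,\Theta_\beta)$. Neither factor of $W$ can vanish, so $\sigma>0$ and $Y>0$ throughout.

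\smallskip
\noindent\textbf{Step 3. Conclusion.}
By Step 2 and \eqref{eq:lower}, $\tau_\beta>\zeta^{-2}$ on $(0,\Theta_\beta)$. Hence $R_\beta\le\zeta$ is finite, and $P_\beta(R_\beta)=0$. It follows that
\[
0<W<\tau_\beta X_\beta=P_\beta\longrightarrow0\qquad\text{as }\theta\uparrow\Theta_\beta .
\]
This is impossible for a positive nondecreasing function.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge0$, let
\[
S_k=\{\alpha>0:\ \N(\alpha)\ge k+1\}.
\]
This set lies in $(\alpha^*,\infty)$ by Lemma~\ref{lem:shape}, and it is open and nonempty by Lemma~\ref{lem:count}. By Proposition~\ref{prop:compare}, it contains every number larger than one of its elements. Hence
\[
S_k=(\alpha_k,\infty)\qquad\text{for some }\alpha_k\ge\alpha^*>1 .
\]

\emph{Existence.} We have $\N(\alpha_k)\le k$, whereas $\N(\beta)\ge k+1$ for all $\beta>\alpha_k$. By Lemma~\ref{lem:count}, $u_{\alpha_k}$ must be of type (C), and $\N(\alpha_k)=k$. So $u_{\alpha_0}$ is a ground state, and for $k\ge1$ the function $u_{\alpha_k}$ is a bound state with $k$ simple zeros. The statements about the support, the critical points and the limit \eqref{eq:edge} follow from Lemma~\ref{lem:shape} and Proposition~\ref{prop:types}. Lemma~\ref{lem:shape} also gives $\alpha_0>\alpha^*$. Since $\alpha_{k+1}\in S_k$, the sequence is strictly increasing. It is unbounded, because an upper bound would belong to every $S_k$, while $\N$ is finite.

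\emph{Uniqueness.} Suppose that $u_\alpha$ tends to zero and $\N(\alpha)=k$. Then $u_\alpha$ is of type (C), so it has $k+1$ zeros in $(0,z_\alpha]$. Proposition~\ref{prop:compare} gives $(\alpha,\infty)\subset S_k$. As $\alpha\notin S_k$, we conclude that $\alpha=\alpha_k$. This proves (i) and (ii).

\emph{The remaining solutions.} By what we have just shown, $u_\alpha$ is of type (O) whenever $\alpha\notin\{1,\alpha_0,\alpha_1,\dots\}$. It then has no double zero, and it oscillates about $1$ or $-1$. If $\alpha<\alpha_0$, then $\alpha\notin S_0$, so $u_\alpha$ is positive and oscillates about $1$. If $\alpha_k<\alpha<\alpha_{k+1}$, then $\alpha\in S_k\setminus S_{k+1}$, so $\N(\alpha)=k+1$. This proves (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
After a translation, the bound state is radial about the origin. As observed after Lemma~\ref{lem:ivp}, it equals $\pm u_\alpha(|x|)$ for some $\alpha>0$. By Theorem~\ref{thm:main}, such a function is a bound state with $k$ nodes if and only if $\alpha=\alpha_k$.
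\end{proof}

\end{document}
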